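\documentclass[12pt]{amsart}
\usepackage{a4wide,mathtools,amssymb,bm,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\eps{\varepsilon}
\def\KK{\mathcal K}
\def\SC{\mathcal S_{\mathrm C}}
\def\SX{\mathcal S_{\mathrm X}}
\def\CRT{(\mathcal T_\infty,d_\infty,\mu_\infty)}
\def\Gnk{\bm G_{n,k}}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\title[Connectivity and scaling limits]{A sharp connectivity threshold for the scaling limit of distance-hereditary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brownian Continuum Random Tree, Gromov--Hausdorff--Prohorov topology, Split decomposition, Connectivity, Phase transition}

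\begin{document}

\begin{abstract}
We determine all sequences $k=k(n)$ for which a uniform $k$-connected distance-hereditary graph with $n$ vertices, labeled or unlabeled, rescales to the Brownian CRT. The convergence holds in the Gromov--Hausdorff--Prohorov topology, up to an explicit threshold of order $\log n$. The critical window has bounded width, and we find the limit law of the diameter inside it. We also treat $3$-leaf power graphs and classes whose split decomposition has prime nodes.
\end{abstract}

\maketitle

\section{Introduction}

This article studies the global shape of large random distance-hereditary graphs under a connectivity constraint. Bassino, Bouvel, F\'eray, Gerin and Pierrot \cite{BBFGP} showed that the connected ones and the $2$-connected ones converge to the Brownian continuum random tree (CRT). We strengthen the topology of their theorem, and find exactly how much connectivity it takes to destroy this limit. We first present the graph classes.

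\subsection{Distance-hereditary graphs and related classes}
A connected graph is \emph{distance-hereditary} (DH) if all its induced paths are geodesics. A graph is \emph{$k$-connected} if it has more than $k$ vertices and cannot be disconnected by deleting fewer than $k$ of them. The connected \emph{$3$-leaf power graphs} are the DH graphs obtained from a tree by substituting a nonempty clique for each vertex \cite{BL}.

The split decomposition \cite{Cun,GP} builds every connected graph, along a tree, out of cliques, stars and so-called prime graphs. For a set $\mathcal P$ of prime graphs closed under isomorphism, let $\mathcal G_{\mathcal P}$ be the class of connected graphs whose prime parts all lie in $\mathcal P$. DH graphs correspond to $\mathcal P=\emptyset$, and graphs of bounded split-width to finite families $\mathcal P$.

The threshold is expressed in terms of \emph{cographs}, the graphs with no induced path on four vertices. Let $S(z)$ be the generating series of nonempty cographs, exponential in the labeled setting and ordinary in the unlabeled one. Let $\rho_*$ be its radius of convergence and define $z_\infty\in(0,\rho_*)$ by $S(z_\infty)=1/2$. Set
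\[
\theta=\frac{z_\infty}{\rho_*},\qquad
k_*(n)=\frac{2\log n-\frac32\log\log n}{\log(1/\theta)}.
\]
For labeled graphs $\theta=\frac{2\log(3/2)-1/2}{2\log 2-1}\approx0.8049$, so that $k_*(n)$ is about $9.2\log n$. For unlabeled graphs $\theta\approx0.85$.

\subsection{The results}
We equip a connected graph of size $n$ with its graph distance $d$ and the uniform measure $\mu_n$ on its vertices. The CRT $\CRT$ is the tree coded by twice a normalized Brownian excursion \cite{Aldous}. The distance between two of its random points has density $xe^{-x^2/2}$.

The main theorem of \cite{BBFGP} gives convergence to the CRT in the Gromov--Prohorov (GP) topology for three labeled classes: DH graphs, $2$-connected DH graphs and $3$-leaf power graphs. Its authors expected it to hold in the stronger Gromov--Hausdorff--Prohorov (GHP) topology. Theorems~\ref{th:main} and~\ref{th:other} confirm this as a special case.

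Let $\Gnk$ be a uniform $k$-connected DH graph of size $n$. The first two theorems hold in both the labeled and the unlabeled setting, with constants depending on the setting.

\begin{theorem}\label{th:main}
There are positive constants $C_*$ and $(c_k)_{k\ge1}$, with
\begin{equation}\label{eq:ck-asympt}
c_k^2\sim C_*\,k^{3/4}\,\theta^{-k/2}\qquad(k\to\infty),
\end{equation}
such that for every sequence $k=k(n)\in\{1,\dots,n-1\}$ the following are equivalent:
\begin{enumerate}
\item[(i)] $k_*(n)-k\to+\infty$;
\item[(ii)] $n/c_k^2\to+\infty$;
\item[(iii)] $\big(\Gnk,\frac{c_k}{\sqrt n}\,d,\mu_n\big)\to\CRT$ in distribution for the GHP topology;
\item[(iv)] some deterministic rescaling of $\Gnk$ converges in distribution to the CRT for the GP topology.
\end{enumerate}
In this case all moments of $\frac{c_k}{\sqrt n}\diam\Gnk$ converge to those of $\diam\mathcal T_\infty$.
\end{theorem}

For labeled graphs the constants are as follows. Let $S_k$ be the truncation of $S$ to degrees less than $k$, and let $(\rho,F)$ be the solution with $0<F<1/2$ of
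\begin{equation}\label{eq:rhoF}
\rho=2F^2-2F+2\log(1+F),\qquad S_k(\rho)=2F^2+2F-1.
\end{equation}
Then
\begin{equation}\label{eq:ck}
c_k^2=\frac{2\rho\,(1+2F)\,\big(1+F-FS_k'(\rho)\big)}{(1+F)(1-2F)^2}.
\end{equation}
For instance $c_1\approx2.776$, $c_2\approx5.305$ and $c_3\approx7.48$.

We now describe the critical window. For $x\ge0$, draw an integer $J\ge0$ with
\[
\PP(J=j)\ \text{ proportional to }\ \frac{(8x)^{2j}}{j!\,(j+2)!}.
\]
Take a uniform tree with $J+2$ labeled leaves and $J$ nodes of degree $3$. Decorate its nodes independently and uniformly with the four connected graphs on three given vertices. Let $\bm H_x$ be the DH graph encoded by this tree (see Section~\ref{ssec:split}). It is a single edge when $J=0$.

\begin{theorem}\label{th:window}
If $n/c_k^2\to x\in[0,\infty)$ and $\limsup k/n<1/2$, then
\[
\diam\Gnk\xrightarrow{(d)}2+\diam\bm H_x.
\]
In particular, for $x=0$ the diameter equals $3$ with probability tending to $1$.
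\end{theorem}

Larger values of $k$ are elementary. A $k$-connected graph of diameter at least $4$ has at least $3k+2$ vertices, so $\diam\Gnk\le3$ whenever $k>n/3$.

\begin{theorem}\label{th:other}
In each of the following classes, a uniform graph of size $n$ with distances multiplied by $c/\sqrt n$ converges in distribution to the CRT for the GHP topology, for some $c>0$ depending on the class:
\begin{enumerate}
\item[(a)] connected $3$-leaf power graphs, labeled or unlabeled;
\item[(b)] labeled $k$-connected graphs of $\mathcal G_{\mathcal P}$, for any fixed $k\ge1$ and any $\mathcal P$ whose exponential generating series has radius of convergence at least $1/2$.
\end{enumerate}
For labeled $3$-leaf power graphs, $c=\sqrt{(1+e)\log(1+e^{-1})}\approx1.079$.
\end{theorem}

Item (b) covers bounded split-width, and also the case where $\mathcal P$ consists of all cycles of length at least $5$. We do not treat growing $k$ or unlabeled graphs when $\mathcal P\neq\emptyset$.

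\begin{remark}
The arXiv version of \cite[Theorem 1.1]{BBFGP} displays the constants $0.3602$, $0.1885$ and $0.9266$, of the form $\sqrt2/\gamma$. They should be replaced by their reciprocals. Indeed the density in \cite[Corollary 5.8]{BBFGP} is proportional to $se^{-\gamma^2s^2/4}$, which calls for the factor $\gamma/\sqrt2$. This agrees with our values.
\end{remark}

Let us compare with other earlier work. The case $k=1$ falls within the theory of subcritical block-stable classes, developed by Panagiotou, Stufler and Weller \cite{PSW} for labeled graphs and by Stufler \cite{Stu} for unlabeled ones. Classes of $k$-connected graphs with $k\ge2$ are not block-stable. Castellv\'i and Stufler \cite{CS} obtained the CRT for chordal graphs of bounded tree-width. Addario-Berry, Beltran, Stufler and Th\'evenin \cite{ABST} proved GHP convergence for multitype branching trees under general conditionings, including reducible cases. Their theorem concerns the metric of the tree, for a fixed offspring law. We know of no earlier scaling limit for DH graphs with $k\ge3$, nor of any with growing connectivity.

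\subsection{Proof strategy}
A DH graph turns out to be $k$-connected exactly when, in its split tree, the center of every star carries at least $k$ leaves. This gives one system of equations for all $k$. We then cut the split tree at the stars where the distance to a marked vertex increases. The pieces form a single-type Galton--Watson tree, whose distances agree with those of the graph up to a small additive error.

When $k$ grows, the branches with fewer than $k$ leaves are cographs. Deleting them leaves a subtree that we call the core. Each leaf of the core costs a factor $\eps^2\asymp k^{-3/2}\theta^k$, and consequently the core consists of paths of length of order $1/\eps$. The CRT appears when the number $n\eps$ of these paths diverges.

\begin{remark}
Several tools are borrowed. The use of split trees for enumeration and for distances comes from \cite{CFL,BBFGP}. Passing from a conditioned branching tree to trees with prescribed degrees, in order to apply \cite{BM,AD}, is the method of \cite{BM,ABST}. We need a version in which the offspring law and the scale of the weights vary with $n$. For unlabeled graphs we use the fixed subtree of a random automorphism, as in \cite{PS,Stu}, and a marked cycle, as in \cite{BFKV}.
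\end{remark}

\subsection{Outline of the paper}
The labeled and unlabeled settings are treated together.
\begin{itemize}
\item Section~\ref{sec:toolbox} states a convergence criterion for weighted Galton--Watson trees. It is proved in Appendix~\ref{app}.
\item Section~\ref{sec:combi} encodes $k$-connected DH graphs by such trees.
\item Section~\ref{sec:asympt} checks the criterion and proves the convergence to the CRT.
\item Section~\ref{sec:window} proves Theorem~\ref{th:window} and completes the proof of Theorem~\ref{th:main}.
\item Sections~\ref{sec:3leaf} and~\ref{sec:prime} prove Theorem~\ref{th:other}.
\end{itemize}

\section{Toolbox: the GHP topology and weighted Galton--Watson trees}\label{sec:toolbox}

\subsection{Comparing two spaces}
We use the description of the GHP distance in \cite[Proposition 6]{Mie}. It is the infimum of the $h$ for which there exist a correspondence of distortion at most $2h$ and a coupling of the measures giving it mass at least $1-h$. In particular, two spaces are at distance at most $2h$ if some measure-preserving map between them changes distances by at most $h$ and has $h$-dense image.

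\subsection{A criterion for convergence to the CRT}
For each $n$, consider a number $\eps\in(0,1]$ and two random triples $(\xi,W,D)$ and $(\xi^\circ,W^\circ,D^\circ)$ of nonnegative integers. All of these may depend on $n$. Build a plane tree whose vertices $p$ carry independent triples $(\xi_p,W_p,D_p)$, where $\xi_p$ is the number of children of $p$. The root uses the second law and the other vertices use the first. The \emph{weight} of the tree is $\sum_pW_p$. Let $\bm T_n$ be the tree conditioned to have weight $n$, with mass $W_p/n$ at $p$. The variables $D_p$ will serve to bound error terms.

\begin{theorem}\label{th:GW}
Suppose that $\lambda:=\eps n\to\infty$, and that there are constants $C,\eta>0$ such that:
\begin{enumerate}
\item[(H1)] $\EE\xi=1$ and $\PP(\xi^\circ\ge1)\ge\eta$;
\item[(H2)] $\EE\big[e^{\eta(\xi+\eps W+D)};\,W=m\big]\le C\eps$ for all $m\ge0$, and likewise for the root triple;
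\item[(H3)] with $\psi(s,t)=\EE e^{i(s\xi+t\eps W)}$, for every $r>0$,
\[
\limsup_{n\to\infty}\ \sup\big\{|\psi(s,t)|:\ |s|\le\pi,\ |\eps t|\le\pi,\ |s|+|t|\ge r\big\}<1.
\]
\end{enumerate}
Set $c^2=\Var(\xi)\,\EE W$. Then $c^2\asymp1/\eps$, and $\bm T_n$ with distances multiplied by $c/\sqrt n$ converges in distribution to the CRT for the GHP topology. Moreover:
\begin{itemize}
\item the conditioning event has probability at least a constant times $\eps\lambda^{-2}$;
\item every moment of $\lambda^{-1/2}\diam\bm T_n$ is bounded;
\item every moment of $\lambda^{-1/2}\max_p(\xi_p+\eps W_p+D_p)$ tends to $0$.
\end{itemize}
\end{theorem}

When the laws do not depend on $n$ we take $\eps=1$. Then (H2) asks for an exponential moment, and (H3) holds if the differences between possible values of $(\xi,W)$ generate $\mathbb Z^2$.

\section{Combinatorial analysis of $k$-connected DH graphs}\label{sec:combi}

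\subsection{Distances and connectivity through split trees}\label{ssec:split}
In a \emph{decorated tree} $\tau$, each node (internal vertex) carries a connected graph, its decoration. The vertices of the decoration, called \emph{markers}, are in bijection with the incident edges. A path through a node uses two markers, and its \emph{cost} at that node is their distance in the decoration minus one. The graph $\Gr(\tau)$ has the leaves of $\tau$ as vertices, two leaves being adjacent when the path between them has total cost zero.

A connected graph with at least four vertices is \emph{prime} if it is not of the form $\Gr(\tau)$ for a tree with two nodes, both of degree at least $3$. By \cite{Cun} and \cite[Theorem 2.9]{GP}, each connected graph with at least three vertices is $\Gr(\tau)$ for a unique \emph{reduced} tree $\tau$, its \emph{split tree}. Reduced means that:
\begin{itemize}
\item all decorations are cliques, stars or prime graphs, with at least three markers;
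\item no edge joins two cliques, or the center of a star to an extremity of another star.
\end{itemize}
The graph is DH if and only if there is no prime decoration. In that case the only nonzero costs are the \emph{jumps}, of cost $1$, between two extremities of a star.

The next lemma is \cite[Lemma 3.4]{BBFGP} when there are only cliques and stars. The general case is a standard property of splits.

\begin{lemma}\label{lem:dist}
For any decorated tree $\tau$, the graph $\Gr(\tau)$ is connected. The distance between two distinct vertices is one plus the cost of the path joining them in $\tau$.
\end{lemma}
\begin{proof}
This is clear when $\tau$ has at most one node. Otherwise cut an edge between two nodes, creating two leaves $q_1,q_2$ and two graphs $G_1,G_2$. Then $\Gr(\tau)$ is obtained from $G_1-q_1$ and $G_2-q_2$ by joining all neighbors of $q_1$ to all neighbors of $q_2$. Hence distances between vertices of $G_i-q_i$ are those of $G_i$. For vertices on different sides,
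$d(\ell_1,\ell_2)=d_{G_1}(\ell_1,q_1)+d_{G_2}(q_2,\ell_2)-1$. We conclude by induction.
\end{proof}

Each edge of $\tau$ separates two \emph{branches}, which we view as hanging from that edge. A branch is \emph{large} if it has at least $k$ leaves, and \emph{small} otherwise. The following extends \cite[Lemma 6.1]{BBFGP}.

\begin{lemma}\label{lem:conn}
A graph $G=\Gr(\tau)$ with more than $k$ vertices is $k$-connected if and only if the following holds at every node: any set of markers whose removal disconnects the decoration carries branches with at least $k$ leaves in total. For DH graphs, this means that the center of every star carries a large branch.
\end{lemma}
\begin{proof}
Deleting the leaves carried by such a set of markers disconnects $G$, so the condition is necessary. Conversely, let $X$ be a set of fewer than $k$ leaves. Then $G-X=\Gr(\tau')$, where $\tau'$ is the subtree spanned by the other leaves, with the induced decorations. At a node of $\tau'$, the deleted markers carry only leaves of $X$. So all decorations stay connected, and Lemma~\ref{lem:dist} applies.
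\end{proof}

\subsection{The core}
Until Section~\ref{sec:3leaf}, a \emph{structure} is a pair $(G,\sigma)$, where $G$ is a $k$-connected DH graph on $\{1,\dots,n\}$. In the labeled setting $\sigma$ is the identity. In the unlabeled setting $\sigma$ is any automorphism of $G$, so that each isomorphism class accounts for $n!$ structures. In both settings a uniform structure yields $\Gnk$.

By uniqueness, $\sigma$ acts on the split tree $\tau$. A branch is \emph{fixed} if $\sigma$ preserves its set of leaves.

\begin{definition}
The \emph{core} consists of the edges whose two branches are both large and fixed. When nonempty, it is a subtree of $\tau$. The branches attached to it by other edges are \emph{pendant}. A \emph{cap} is a clique or star incident to exactly one core edge, together with its pendant branches.
\end{definition}

A branch other than a leaf has type $\KK$, $\SC$ or $\SX$ according to whether it hangs by a marker of a clique, the center of a star or an extremity of a star. It is \emph{admissible} if it is reduced and the condition of Lemma~\ref{lem:conn} holds at all its nodes, the outside being counted as $k$ leaves. When the core is nonempty, $k$-connectivity is equivalent to two conditions: all pendant branches are admissible, and every star of the core has its center on a core edge.

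All our series are exponential in $z$, which marks leaves, and count objects together with the action of $\sigma$. In the unlabeled setting such a series equals the ordinary series of isomorphism classes. Moreover, by P\'olya theory, a cycle of $i$ isomorphic objects from a class with series $T$ contributes $T(z^i)/i$.

The types $\KK$ and $\SC$ have the same series throughout. Indeed one may exchange them at all nodes that are not below a node of another type.

A small admissible branch has no node of type $\SX$, so it is the cotree of a cograph. Let $A=(S+z)/2$ be the series of connected cographs, and $A_k$ its truncation to degrees less than $k$. Small admissible branches are counted by $S_k$, and those not of type $\KK$ by $A_k$. Let $u(z)$ count large admissible branches not of type $\KK$, and set
\begin{equation}\label{eq:a}
a=\begin{cases}A_k(z)&\text{(labeled)},\\
A_k(z)+\sum_{i\ge2}\frac1i\big(A_k(z^i)+u(z^i)\big)&\text{(unlabeled)},\end{cases}
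\qquad f=e^a-1,\qquad\delta=f-S_k.
\end{equation}
At a given core node, $a$ counts cycles of pendant branches and $f$ counts nonempty sets of pendant branches. Removing the singletons ($A_k$) and the other sets with fewer than $k$ leaves ($S_k-A_k$), we see that $\delta$ counts the caps of a given type, $\KK$ or $\SC$.

\begin{lemma}\label{lem:empty}
For $n\ge\max(2k,3)$, at most $n!\,[z^n]\big(e^{a(z)}+u(z^2)\big)$ structures have an empty core. The second term can be omitted in the labeled setting.
\end{lemma}
\begin{proof}
If $\sigma$ fixes no vertex of $\tau$, it exchanges the two branches of an edge. Large admissible branches have series at most $2u$, which gives the second term. Otherwise the fixed vertices form a subtree, each edge of which has exactly one large branch. Orient each such edge towards its large branch and take a sink. This is a node carrying no large fixed branch, hence a clique by Lemma~\ref{lem:conn}. This gives the first term.
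\end{proof}

\subsection{The tree of layers}\label{ssec:layers}
Take a structure with nonempty core and mark a leaf $\ell_0$. A star of the core is a \emph{gate} if the edge towards $\ell_0$ is at an extremity and another extremity carries a core edge. The \emph{bundle} of the gate is the set of branches at its extremities that avoid the $\sigma$-orbit of $\ell_0$. Thus a bundle is a set of admissible branches not of type $\SC$, at least one of which is large and fixed. Bundles are counted by
\[
B=(1+f)(e^u-1).
\]

Detach every bundle from its gate, leaving a \emph{slot} in its place. We call the resulting pieces \emph{layers}. They form a tree $T$, rooted at the layer of $\ell_0$. For a layer, let $\xi$ be its number of slots, $W$ its number of leaves, and $D$ its number of leaves lying in large pendant branches. We have $W\ge1$ and $D\le W$, and $D=0$ in the labeled setting.

\begin{lemma}\label{lem:compare}
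If $\pi(\ell)$ denotes the layer of the leaf $\ell$, then
\[
0\le d_G(\ell,\ell')-d_T(\pi(\ell),\pi(\ell'))\le5+2\max_pD_p.
\]
\end{lemma}
\begin{proof}
Let $\ell\ne\ell'$. The distance in $T$ counts the gates whose bundle contains exactly one of $\ell,\ell'$. They lie on the path from $\ell$ to $\ell'$. All of them are jumps, except possibly the point $o'$ of this path closest to $\ell_0$. Conversely, any jump other than $o'$ that is entered and left through core edges is such a gate.

The remaining jumps are at $o'$, at the two ends of the intersection of the path with the core, or inside pendant branches. There are at most $2\max D_p$ jumps inside large pendant branches. A small pendant branch has no node of type $\SX$. So it contains at most one jump, and only if it contains both $\ell$ and $\ell'$. Now apply Lemma~\ref{lem:dist}.
\end{proof}

We count layers with numbered slots, by series that are also exponential in a variable $w$ marking slots. Substituting a series for $w$ then amounts to filling the slots. Let $R(z,w)$ count root layers and $\Phi(z,w)$ the other layers. Let $Y$, $U$ and $V$ count the top layers of large admissible branches that are, respectively, of type $\KK$, not of type $\KK$, and not of type $\SX$. Put $\iota=z$ if $k=1$, and $\iota=0$ otherwise.

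\begin{proposition}\label{prop:system}
We have $u=U(z,B)$, $B=\Phi(z,B)$ and
\begin{equation}\label{eq:system}
\begin{cases}
Y=\delta+fU+(1+f)(e^U-1-U),\\
V=\iota+2Y,\\
U=\iota+Y+V\,(f+w),\\
\Phi=(1+f)(e^U-1),\\
R=za'\,\big((1+f)(e^U-1-U)+Vw\big)+z\delta'\,(U+V)+\iota\,(U+Y).
\end{cases}
\end{equation}
\end{proposition}
\begin{proof}
Below a core edge, an edge is in the core exactly when the branch under it is large and fixed. A clique has zero, one or at least two such children. In the first case it is a cap, and in the second it needs a pendant branch. This gives $Y$. A single leaf is large only if $k=1$, which gives $V$.

A star of type $\SX$ has a large fixed branch not of type $\SX$ at its center. Its lower extremities carry either a nonempty set of pendant branches or a bundle. This gives $U$. The formula for $\Phi$ is the definition of a bundle.

For $R$, let $o$ be the point of the core closest to $\ell_0$. If $o$ has at least two core edges, then $za'$ counts the cycle of pendant branches containing $\ell_0$. The two terms in the bracket correspond to $o$ being a clique or a gate. Otherwise, $o$ is the node of a cap of type $\KK$ or $\SC$, or else $k=1$ and $o=\ell_0$.
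\end{proof}

Let $\rho=\rho_k$ be the radius of convergence of $u$, and $\beta=B(\rho)$. We show below that $\beta$ and $R(\rho,\beta)$ are finite. Give a layer the weight $\rho^W\beta^\xi/(W!\,\xi!)$, normalized by $R(\rho,\beta)$ for root layers and by $\Phi(\rho,\beta)=\beta$ for the others. This defines two triples as in Section~\ref{sec:toolbox}, with
\begin{equation}\label{eq:laplace}
\EE e^{s\xi+tW}=\frac{\Phi(\rho e^t,\beta e^s)}{\beta},\qquad
\EE e^{s\xi^\circ+tW^\circ}=\frac{R(\rho e^t,\beta e^s)}{R(\rho,\beta)}.
\end{equation}

\begin{lemma}\label{lem:law}
For a uniform marked structure of size $n$ with nonempty core, and slots numbered at random, the tree $T$ has the law of $\bm T_n$.
\end{lemma}
\begin{proof}
In both models, a plane tree of layers of weight $n$ has probability proportional to $\prod_p1/(W_p!\,\xi_p!)$. In the first, this comes from distributing the labels and numbering the slots. In the second, the powers of $\beta$ cancel and those of $\rho$ multiply to $\rho^n$.
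\end{proof}

\section{Asymptotic analysis and convergence to the CRT}\label{sec:asympt}

Set $y(z,v)=\delta+fv+(1+f)(e^v-1-v)$ and
\[
\Psi(z,w,v)=\iota+y+(\iota+2y)(f+w),\qquad
\Gamma(z,v)=\Psi\big(z,(1+f)(e^v-1),v\big).
\]
Then $U=\Psi(z,w,U)$ and $u=\Gamma(z,u)$. These series have nonnegative coefficients, and $U$ and $u$ are the increasing limits of the iterations started at $0$. Hence, for $z,w\ge0$:
\begin{quote}
$(\ast)$ $U(z,w)$ is finite if and only if $\Psi(z,w,v)\le v$ for some $v\ge0$. It is then the least nonnegative fixed point. The same holds for $u$ and $\Gamma$.
\end{quote}
Partial derivatives are written as subscripts. We define $c_k^2=\Var(\xi)\,\EE W$.

\subsection{Fixed connectivity}

\begin{proposition}\label{prop:fixed}
For fixed $k$, the triples of \eqref{eq:laplace} are well defined and satisfy \textup{(H1)--(H3)} with $\eps=1$.
\end{proposition}
\begin{proof}
There are only exponentially many shapes of trees, so $\rho>0$. Since $\Gamma(z,v)\ge v^2/2$, we have $u\le2$ wherever $u$ is finite. Thus $\rho<\infty$ and $u(\rho)\le2$. In the unlabeled setting $u$ has infinitely many positive integer coefficients. So $\rho<1$, and $a$ converges for $|z|<\sqrt\rho$. In both settings, therefore, $\Gamma$ is analytic at $(\rho,u(\rho))$.

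The identity $u'=\Gamma_z+\Gamma_vu'$ gives $\Gamma_v(z,u(z))<1$ for $0<z<\rho$. By Pringsheim's theorem and the implicit function theorem, at $z=\rho$ we must have
\begin{equation}\label{eq:critical}
\Gamma_v=\Psi_v+(1+f)e^u\,\Psi_w=1.
\end{equation}
As $\Psi_w=V>0$, we get $\Psi_v<1$. So $\Psi(\rho,\beta,v)<v$ for $v$ slightly above $u(\rho)$, and this persists when $\rho$ and $\beta$ are slightly increased. By $(\ast)$, the series $U,\Phi,R$ converge beyond $(\rho,\beta)$. This gives (H2).

Next, \eqref{eq:critical} gives $\EE\xi=\Phi_w=(1+f)e^u\Psi_w/(1-\Psi_v)=1$. Root layers with slots exist, so (H1) holds. Finally, $(\xi,W)$ takes the values $(0,m)$ for all large $m$, as cliques show, and it takes a value with $\xi=1$. This gives (H3).
\end{proof}

We now compute $c_k^2=\rho\,\Phi_z\Phi_{ww}$ in the labeled setting. Put $\phi=f+\Phi$. From \eqref{eq:system} we have $U=\log(1+\phi)-A_k$ and $U+Y=\phi-S_k=V(1+f+w)$. Since $2A_k+\iota=S_k+z$, it follows that
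\[
\phi-S_k=(1+f+w)\big(z-S_k+2\phi-2\log(1+\phi)\big).
\]
At $(\rho,\beta)$ both $\phi$ and $f+w$ equal $F:=f(\rho)+\beta$. We have $F<1/2$ because $\Psi_v=F(1+2F)<1$. Differentiating in $w$ shows that $\Phi_w=1$ forces the last bracket to equal $1-2F$. This yields \eqref{eq:rhoF}. Further differentiation gives
\[
\Phi_z=\frac{1+F-FS_k'(\rho)}{1-2F},\qquad
\Phi_{ww}=\frac{2(1+2F)}{(1+F)(1-2F)},
\]
hence \eqref{eq:ck}.

The solution of \eqref{eq:rhoF} is unique. Indeed, its first equation makes $\rho$ increase from $0$ to $z_\infty$ as $F$ goes from $0$ to $1/2$. The derivative of $2F^2+2F-1-S_k(\rho)$ is then $2(1+2F)\big(1-\frac{F}{1+F}S_k'(\rho)\big)$, which is positive since $S_k'(\rho)\le S'(z_\infty)=3$.

\subsection{Growing connectivity}\label{ssec:growing}
We recall the enumeration of cographs; see \cite[Section VII.4]{FS} and \cite{RT}. We have $1+S=e^A$ in the labeled setting and $1+S=\exp\sum_{i\ge1}A(z^i)/i$ in the unlabeled one. In both,
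\[
S(\rho_*)=1,\qquad\alpha_m:=[z^m]A\sim\alpha\,m^{-3/2}\rho_*^{-m}\quad\text{for some }\alpha>0.
\]
For labeled graphs $\rho_*=2\log2-1$. For unlabeled graphs $\rho_*\approx0.2808$, while the radius for all DH graphs is $\rho_1\approx0.1379$ \cite{CFL}. In that setting we can therefore fix $q_0>1$ with $(q_0\rho_*)^2<\rho_1$.

To keep track of $D$, we replace $u(z^i)$ in \eqref{eq:a} by $u((qz)^i)$, with $q\in[0,q_0]$. Then \eqref{eq:system} counts layers with an extra weight $q^D$. The default value is $q=1$, and $q$ plays no role in the labeled setting.

\begin{lemma}\label{lem:delta}
As $k\to\infty$, uniformly in $q$ and on compact subsets of $\{|z|<\rho_*\}$,
\[
f(z)=S(z)+O(\alpha_k|z|^k),\qquad
\delta(z)=\alpha_kz^k\left(\frac{1-S(z)}{1-z/\rho_*}+o(1)\right).
\]
Changing $q$ changes $f$ and $\delta$ by $o(\alpha_k|z|^k)$.
\end{lemma}
\begin{proof}
The tail $A-A_k$ equals $\alpha_kz^k\big((1-z/\rho_*)^{-1}+o(1)\big)$. The coefficients of $z^m$ in $A-A_k$ and in $u$ vanish for $m<k$, and are at most $2\rho_1^{-m}$ by comparison with $k=1$. In the unlabeled setting, the sums over $i\ge2$ of $(A-A_k)(z^i)$ and of $u((qz)^i)$ are thus
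\[
O\big((|q_0z|^2/\rho_1)^k\big)=o(\alpha_k|z|^k).
\]
In both settings, $1+f=(1+S)\exp\big(-(A-A_k)+o(\alpha_k|z|^k)\big)$. We conclude using $\delta=f-S+2(A-A_k)$.
\end{proof}

Define $z_k>0$ by $f(z_k)=1/2$. By the lemma, $z_k-z_\infty$ is exponentially small in $k$. Set
\[
\eps=\sqrt{\delta(z_k)},\qquad g=f+2f^2,\qquad b=3z_\infty S'(z_\infty),\qquad\nu=\tfrac{\sqrt6}{3}\,b.
\]
Then
\begin{equation}\label{eq:eps}
\eps^2\sim\frac{\alpha}{2(1-\theta)}\,k^{-3/2}\theta^k.
\end{equation}
The function $1-g=(1-2f)(1+f)$ tends to $(1-2S)(1+S)$. The only zero of this limit in $\{|z|\le z_\infty\}$ is the simple zero $z_\infty$. By Hurwitz's theorem there is $r\in(z_\infty,\rho_*)$ such that, for large $k$,
\begin{equation}\label{eq:pole}
1-g(z)=(1-z/z_k)\,h(z),\qquad|h|\asymp1\text{ on }\{|z|\le r\},\qquad h(z_k)\to b.
\end{equation}

\begin{proposition}\label{prop:growing}
As $k\to\infty$, the triples of \eqref{eq:laplace} satisfy \textup{(H1)--(H3)} with this $\eps$. Moreover $\rho\to z_\infty$ and $c_k^2\sim4\nu/\eps$.
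\end{proposition}
\begin{proof}
\emph{The critical point.} Write $z=z_ke^{-\eps\zeta/b}$ with $\zeta$ bounded. Since $k\eps\to0$, we have $\delta\sim\eps^2$, $f\to1/2$ and $1-g=\eps\zeta+o(\eps)$, for every $q$. Expanding $\Psi=y\,(1+2f+2w)$ gives, locally uniformly,
\begin{align}
\eps^{-2}\big(\Psi(z,\eps\omega,\eps v)-\eps v\big)&\to2-(\zeta-\omega)v+\tfrac32v^2,\label{eq:quad}\\
\eps^{-2}\big(\Gamma(z,\eps v)-\eps v\big)&\to2-\zeta v+3v^2.\label{eq:quad2}
\end{align}
The left-hand sides are convex in $v\ge0$. For large $k$, that of \eqref{eq:quad2} takes negative values if $\zeta>2\sqrt6$, and is positive on all of $[0,\infty)$ if $\zeta<2\sqrt6$. If $\zeta\to2\sqrt6$, all its nonnegative zeros tend to $\sqrt6/3$. By $(\ast)$,
\[
\rho=z_ke^{-\eps(2\sqrt6+o(1))/b},\qquad u(\rho)\sim\tfrac{\sqrt6}{3}\eps,\qquad\beta\sim\tfrac{\sqrt6}{2}\eps.
\]

\emph{The limit law.} Take $(z,w)=(\rho e^{\eps t},\beta e^s)$, and put $p=e^s+\nu t$ and $v=\frac{\sqrt6}{3}\varphi$. The limit in \eqref{eq:quad} becomes $2-(4-p)\varphi+\varphi^2$. For $p<4-2\sqrt2$ it has two positive roots. Since $\Phi\sim\frac32U$, property $(\ast)$ gives, for every $q$,
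\begin{equation}\label{eq:limitlaw}
\EE\big[e^{s\xi+t\eps W}q^D\big]\to\varphi(p):=\frac{4-p-\sqrt{(4-p)^2-8}}2.
\end{equation}
As $4-2\sqrt2>1$, this holds near $s=t=0$. So $(\xi,\eps W)$ converges in distribution, with all moments. From $\varphi(1)=\varphi'(1)=1$ and $\varphi''(1)=4$ we get $\Var\xi\to4$ and $\eps\EE W\to\nu$.

\emph{Hypothesis} (H1). At the points just considered, $U$, $V$ and $w$ are of order $\eps$. Lemma~\ref{lem:delta} and Cauchy's estimates give $a'\asymp1$ and $\delta'=O(k\eps^2)$. Hence $R$ and its term $za'Vw$ are both of order $\eps^2$. So $\PP(\xi^\circ\ge1)$ is bounded below. We already know that $\EE\xi=1$.

\emph{Hypothesis} (H2). For $k\ge2$, we have $U=Y(1+2f+2w)$, $V=2Y$ and
\[
(1-g)\,Y=\delta+2fwY+(1+f)(e^U-1-U).
\]
Both $\Phi$ and $R$ are products of $Y$ with series having nonnegative coefficients. Hence
\begin{equation}\label{eq:factor}
(1-g)\Phi\ \text{ and }\ (1-g)R\ \text{ have nonnegative coefficients.}
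\end{equation}
Fix $\eta>0$ small, and evaluate at $(z,w,q)=(\rho e^{\eps\eta},\beta e^\eta,e^\eta)$. There $0<1-g=O(\eps)$. Each term $z^m[z^m](1-g)^{-1}$ is a renewal probability, so it is at most $1$. By \eqref{eq:factor}, we get $z^m[z^m]\Phi\le(1-g)\Phi=O(\eps\beta)$. Likewise $z^m[z^m]R=O(\eps R(\rho,\beta))$. This is (H2).

\emph{Hypothesis} (H3). By \eqref{eq:factor},
\[
|\psi(s,t)|\le\frac{1-g(\rho)}{|1-g(\rho e^{i\eps t})|}.
\]
By \eqref{eq:pole}, this bound is $O(1/|t|)$ for $|\eps t|\le\pi$. For fixed $t$ it tends to $|1-ibt/(2\sqrt6)|^{-1}$. So only bounded $t$ matter. There $\psi$ converges uniformly to a continuous function, whose modulus is less than $1$ for $t\neq0$. The same is true for $t=0$ and $0<|s|\le\pi$. Indeed the limit of $\xi$ charges both $0$ and $1$, since $\varphi(0)$ and $\varphi'(0)$ are positive.
\end{proof}

Together with \eqref{eq:eps}, this proves \eqref{eq:ck-asympt} with $C_*=4\nu\sqrt{2(1-\theta)/\alpha}$.

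\subsection{GHP convergence of DH graphs}
\begin{proof}[Proof of \textup{(i)}$\Leftrightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)}$\Rightarrow$\textup{(iv)} in Theorem~\ref{th:main}, and of the moment statement]
By \eqref{eq:ck-asympt}, $n/c_k^2\asymp nk^{-3/4}\theta^{k/2}$. The right-hand side decreases in $k$. When $k-k_*(n)$ is bounded, it is equivalent to a constant times $\theta^{(k-k_*(n))/2}$. So (i) and (ii) are equivalent.

Assume (ii). By taking subsequences we may assume that $k$ is fixed or tends to infinity. Then $\eps n\to\infty$, and Theorem~\ref{th:GW} applies by Proposition~\ref{prop:fixed} or~\ref{prop:growing}. The number of marked structures with nonempty core is
\[
n!\,\rho^{-n}R(\rho,\beta)\,\PP(\text{weight}=n)\ \ge\ n!\,\rho^{-n}n^{-O(1)}.
\]
For fixed $k$, the series of Lemma~\ref{lem:empty} converges beyond $\rho$. For $k\to\infty$, it is bounded at $\rho_*$ uniformly in $k$, while $\rho\to z_\infty<\rho_*$. So the core is empty with probability exponentially small in $n$.

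Lemmas~\ref{lem:compare} and~\ref{lem:law} now transfer the conclusions of Theorem~\ref{th:GW} to $\Gnk$, because $\pi$ is onto and preserves the measures. This gives (iii). It also bounds all moments of the rescaled diameter, which therefore converge. Finally (iii) clearly implies (iv).
\end{proof}

\section{The critical window and beyond}\label{sec:window}

In this section $n/c_k^2\to x<\infty$ and $\limsup k/n<1/2$. Then $k\to\infty$, and Proposition~\ref{prop:growing} gives
\begin{equation}\label{eq:x}
6\,(n\eps/b)^2\to(8x)^2.
\end{equation}

\subsection{Combinatorial decomposition}
Suppress the nodes of degree $2$ in a nonempty core. We call the resulting tree the \emph{kernel}, and its edges \emph{chains}. Its leaves are the caps, each of type $\KK$ or $\SC$. Each of its other vertices is decorated by a clique, or by a star centered on one of the incident chains.

Order the three kinds of markers as (clique, center, extremity). Let $\Pi$ be the permutation matrix exchanging the last two, and $\mathbf 1$ the all-ones matrix. The pairs of markers allowed on an edge are given by $\mathbf 1-\Pi$. A core node of degree $2$ has matrix $f\Pi$, since a star must have its center on the core. So the chains between two given kinds of markers are counted by the entries of
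\begin{equation}\label{eq:chain}
\sum_{m\ge0}f^m(\mathbf 1-\Pi)(\mathbf 1-I)^m=\frac{\mathbf 1}{1-g}-\frac{\Pi}{1+f}.
\end{equation}
Here we used that $\Pi(\mathbf 1-\Pi)=\mathbf 1-I$ has eigenvalues $2,-1,-1$. Each successive node has two possible decorations, so each entry is coefficientwise at most $1/(1-2f)$.

A tree with numbered leaves has no symmetry. The series of structures with $M$ caps is therefore
\begin{equation}\label{eq:kernel}
\frac1{M!}\sum\delta^M\,(1+f)^{E+1-M}\prod_{\text{chains}}\big(\text{an entry of \eqref{eq:chain}}\big).
\end{equation}
The sum runs over decorated kernels with $M$ numbered leaves, and $E$ is their number of chains. It has at most $C^MM!$ terms. We have $E\le2M-3$, with equality exactly for cubic kernels.

\subsection{Asymptotic analysis}

\begin{lemma}\label{lem:kernel}
With probability tending to $1$:
\begin{itemize}
\item the core is nonempty;
\item all pendant branches are small;
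\item each chain contains two stars whose centers point away from each other.
\end{itemize}
Moreover the decorated kernel, with the types of caps forgotten, converges in distribution to the tree defining $\bm H_x$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:delta} and \eqref{eq:pole}, a given summand of \eqref{eq:kernel} has the form
\[
\eps^{2M}\,(z/z_k)^{kM}\,\Lambda(z)\,(1-z/z_k)^{-E}.
\]
Here $\Lambda$ is analytic and uniformly bounded on $\{|z|\le r\}$, and $\Lambda(z_k)\to(3/2)^{E+1-M}b^{-E}$. If $n-kM\to\infty$, the residue theorem shows that its $n$th coefficient is equivalent to
\begin{equation}\label{eq:residue}
\eps^{2M}z_k^{-n}\,\Lambda(z_k)\,\frac{(n-kM)^{E-1}}{(E-1)!}.
\end{equation}

We also need a bound uniform in $M$, where necessarily $2M\le n$. Renewal probabilities are at most $1$, so for $m\le n$,
\[
z_k^m[z^m](1-2f)^{-E}\le\binom{n+2M-4}{2M-4}\le\frac{(2n)^{2M-4}}{(2M-4)!}.
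\]
The $n$th coefficient of \eqref{eq:kernel} is thus at most
\begin{equation}\label{eq:dom}
\eps^4z_k^{-n}\,C^M\,\frac{(n\eps)^{2M-4}}{(2M-4)!}.
\end{equation}

If $x>0$, then $k=O(\log n)$, and \eqref{eq:residue} applies to every fixed kernel. Noncubic kernels contribute $o(\eps^4z_k^{-n})$. There are $(2j-1)!!\,2^{j+2}4^j$ decorated cubic kernels with $M=j+2$, with equivalent contributions. By \eqref{eq:x}, their total is equivalent to
\[
\frac{4\eps^4z_k^{-n}}{b}\cdot\frac{(8x)^{2j}}{j!\,(j+2)!}.
\]
The bound \eqref{eq:dom} allows us to sum over $j$. If $x=0$, then \eqref{eq:residue} applies to $M=2$, and \eqref{eq:dom} shows that $M\ge3$ is negligible.

By Lemma~\ref{lem:empty}, empty cores contribute $O(\rho_*^{-n})$. This is $o(\eps^4z_k^{-n})$, because $(z_k/\rho_*)^n=\theta^{n+o(n)}$, $\eps^4=\theta^{2k+o(k)}$ and $\limsup2k/n<1$. This proves the first item and the convergence of the kernel.

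To count structures without large pendant branches, repeat the computation with $q=0$. By Lemma~\ref{lem:delta}, $z_k$ moves by $o(\eps^2)$, and $n\eps^2\to0$. So $z_k^{-n}$ and $\eps$ change by factors tending to $1$. The two counts are equivalent, which proves the second item.

A chain whose stars all point the same way must alternate between cliques and stars. A chain violating the third item is a concatenation of two such chains. Its series is coefficientwise at most $4/(1-f)^2$, which is bounded on $\{|z|\le r\}$ since $S(r)<1$. Imposing this on one chain lowers the order of the pole by one, so these structures are negligible.
\end{proof}

\subsection{The diameter}
\begin{proof}[Proof of Theorem~\ref{th:window}]
Work on the event of Lemma~\ref{lem:kernel}, and let $H$ be the graph encoded by the kernel, with the caps as leaves. Two leaves in the same pendant branch are at distance at most $2$. Any other path between leaves can jump only where it enters the core, where it leaves it, and at the kernel nodes it crosses. By Lemma~\ref{lem:dist}, $\diam G\le2+\diam H$.

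Conversely, take two caps realizing $\diam H$. On the chain ending at each of them, choose a star whose center points towards that cap. If there is only one chain, choose the two stars so that their centers point away from each other. Take a leaf in a pendant branch of each star. The path between these leaves jumps at both stars and at $\diam H-1$ kernel nodes. Hence $\diam G=2+\diam H$.
\end{proof}

\begin{proof}[Proof of \textup{(iv)}$\Rightarrow$\textup{(ii)} in Theorem~\ref{th:main}]
Suppose that (ii) fails. Along some subsequence, either $k>n/3$, or $k\le n/3$ and $n/c_k^2$ has a finite limit. In both cases the diameter is tight. The distance between two uniform vertices then has an atom of mass bounded below, whatever the rescaling. It cannot converge to a law with a density, so (iv) fails.
\end{proof}

\section{The case of $3$-leaf power graphs}\label{sec:3leaf}

\begin{proof}[Proof of Theorem~\ref{th:other}\textup{(a)}]
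A connected $3$-leaf power graph that is not complete comes from a tree with at least three vertices. This representation is unique, since the substituted cliques are the classes of vertices with the same closed neighborhood.

Consider pairs $(G,\sigma)$ with a marked vertex, as before. Let $T$ be the subtree fixed by $\sigma$, rooted at its point closest to the mark. A layer is now a fixed clique together with the nonfixed subtrees attached to it. Distances in $G$ and $T$ differ by at most $2\max W_p$. The series are
\[
\Phi=L(z)e^w,\qquad R=zL'(z)e^w,\qquad B=Le^B,
\]
where $L=e^z-1$ in the labeled setting and $L=\frac z{1-z}\exp\sum_{i\ge2}B(z^i)/i$ in the unlabeled one.

Thus $B$ is the Cayley tree function evaluated at $L$, and $B\le1$ up to its radius $\rho>0$. In the unlabeled setting this forces $\rho<1$. In both settings $L$ is analytic beyond $\rho$, so that $L(\rho)=1/e$ and $\beta=1$. Complete graphs, trees with at most two vertices, and automorphisms fixing no vertex of the tree all have series converging beyond $\rho$. They are exponentially negligible.

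By \eqref{eq:laplace}, $\xi$ is Poisson with mean $1$ and independent of $W$, which takes the values $1$ and $2$. Theorem~\ref{th:GW} applies with $\eps=1$ and $D=0$. It gives $c^2=\rho L'(\rho)/L(\rho)$. For labeled graphs, $\rho=\log(1+e^{-1})$ and $c^2=(1+e)\rho$.
\end{proof}

\section{The case of split trees with prime nodes}\label{sec:prime}

We prove Theorem~\ref{th:other}(b). Graphs are labeled, $k$ is fixed, and $P$ is the exponential series of $\mathcal P$.

\subsection{The system of equations}
Admissible branches, the core, gates and bundles are defined as in Section~\ref{sec:combi}. The polynomials $S_k$ and $A_k$ now count the small admissible branches of the new class, and those not of type $\KK$. We keep $a=A_k$, $f=e^a-1$ and $\delta=f-S_k$.

Any large admissible branch, other than a cap of type $\SC$, can be viewed as a bundle. If its type is $\SC$, take the set of its children. Otherwise take the set consisting of the branch itself. This is a bijection onto bundles. In addition to cutting at gates, we detach in this way every large child of a prime node, except caps of type $\SC$.

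By Lemma~\ref{lem:conn}, the condition at a prime node depends only on which children are large and on the sizes of the others. Let $Q(z,t)$ count large admissible branches with a prime top node, each large child being replaced by an atom marked by $t$. Coefficientwise,
\[
Q(z,\delta+w)\le P'(S_k+\delta+w)=P'(f+w).
\]
Like leaves, prime nodes are subject to no adjacency rule. So the first four equations of \eqref{eq:system} hold with $\iota$ replaced by $\iota+Q(z,\delta+w)$. The series $R$ gains one term, for the case where $o$ is prime, which is dominated by $zS_k'P'(f+w)$.

The implicit function theorem at the origin gives $\rho>0$. For $z<\rho$, the inequality $\Gamma_v<1$ gives $F(1+2F)+(1+F)V<1$, where $F=f+B$. Since $V$ is positive and increasing, we get $F(\rho)<1/2$. By the hypothesis on $P$, the new terms are analytic at the critical point. The proof of Proposition~\ref{prop:fixed} then applies unchanged.

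Structures with empty core are dominated by $e^{A_k}+P(S_k)$, as in Lemma~\ref{lem:empty}. This converges beyond $\rho$, since $S_k(\rho)\le F(\rho)$. By Theorem~\ref{th:GW}, the rescaled tree of layers converges to the CRT, and $\max_p(\xi_p+W_p)=o(\sqrt n)$ in probability.

\subsection{Distances}
It remains to compare the two metrics. We use a law of large numbers along ancestral lines, as in \cite{PSW}.

Give each slot a length, namely the cost of the path from the top of its layer into its bundle. A node with $m$ markers has costs at most $m-2$, so every path inside a layer has cost $O(\xi+W)$. By Lemma~\ref{lem:dist}, the distance $d_G$ differs by $o(\sqrt n)$ from the distance in $T$ computed with these lengths.

Define a random variable $X$ by letting $\PP(X=l)$ be the expected number of slots of length $l$ in a nonroot layer. This is a probability law because $\EE\xi=1$. It has an exponential moment. Its mean $\kappa$ is positive, because slots at gates have positive length.

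Consider the unconditioned tree, and ignore the lengths of the slots of the root. By independence, the expected number of vertices of generation $j+1$ whose ancestral line has length outside $[\kappa j-n^{2/5},\kappa j+n^{2/5}]$ is
\[
\EE\xi^\circ\cdot\PP\big(|X_1+\dots+X_j-\kappa j|>n^{2/5}\big),
\]
where the $X_i$ are independent copies of $X$. For $j\le n^{2/3}$, Bernstein's inequality bounds this by $C\exp(-n^{2/15}/C)$. The conditioning costs a factor $O(n^2)$, and $\bm T_n$ has height at most $n^{2/3}$ with high probability. Hence
\[
\max_{\ell,\ell'}\big|d_G(\ell,\ell')-\kappa\,d_T(\pi(\ell),\pi(\ell'))\big|=o(\sqrt n)\quad\text{in probability.}
\]
Some layers may now contain no leaf. However, the image of $\pi$ is the support of the measure on $T$. It is $o(\sqrt n)$-dense, since $T$ converges for the GHP topology and $\mu_\infty$ has full support. This proves Theorem~\ref{th:other}(b), with $c=\kappa^{-1}\sqrt{\Var(\xi)\,\EE W}$. \qed

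\appendix
\section{Proof of the convergence criterion}\label{app}

We use two results on a uniform plane tree with $N$ vertices and a prescribed number of vertices of each outdegree.
\begin{itemize}
\item \cite[Theorem 3]{BM}. Suppose that the empirical outdegree law converges, with its second moment, to a law of mean $1$ and variance $\varsigma^2\in(0,\infty)$, and that the maximal degree is $o(\sqrt N)$. Then the height process, multiplied by $\varsigma/\sqrt N$ and parametrized by $[0,1]$, converges in distribution for the uniform topology to twice a Brownian excursion.
\item \cite[Theorem 6]{AD}. If a proportion $\kappa$ of the vertices have outdegree different from $1$, then $\PP(\text{height}\ge x\sqrt N)<5\exp(-\kappa x^2/2^{12})$ for all $x>0$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:GW}]
The constant $C$ may change from line to line. Write $\Delta=\xi+\eps W+D$. Summing (H2) against $e^{-\eta\eps m/2}$ gives $\EE e^{\eta\Delta/2}\le C$ for both triples. By taking subsequences, we may assume that $(\xi,\eps W)$ converges in distribution with all moments. The limiting covariance matrix $\Sigma$ is invertible, as otherwise $|\psi|$ would tend to $1$ along a line through the origin. So $\Var\xi$ and $\eps\EE W$ have positive limits, and $N_0:=n/\EE W\asymp\lambda$.

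Let $\mathcal E$ be the event that the weight is $n$, and $\mathcal E_N$ the event that moreover there are $N$ nonroot vertices. Let $(\xi_i,W_i,D_i)_{i\ge1}$ be independent copies of the nonroot triple, and put $\bar\xi_N=\sum_{i\le N}\xi_i$ and $\bar W_N=\sum_{i\le N}W_i$. For $N\ge1$ and any symmetric function $\chi\ge0$ of the nonroot triples, the cycle lemma gives
\begin{equation}\label{eq:cycle}
\EE[\chi;\mathcal E_N]=\EE\Big[\frac{\xi^\circ}N\,\chi;\ \bar\xi_N=N-\xi^\circ,\ \bar W_N=n-W^\circ\Big].
\end{equation}

\emph{Step 1: the probability of the conditioning.}
Take $N=\lfloor N_0\rfloor$. For a large constant $K$, the event that $\xi^\circ\ge1$ and $\Delta^\circ\le K$ has probability bounded below. On this event, the targets $j=N-\xi^\circ$ and $m=n-W^\circ$ satisfy $j-N=O(1)$ and $\eps(m-N\EE W)=O(1)$. Fourier inversion gives
\[
\PP(\bar\xi_N=j,\bar W_N=m)=\frac\eps{4\pi^2}\iint_{|s|,|\eps t|\le\pi}\psi(s,t)^Ne^{-i(sj+t\eps m)}\,ds\,dt.
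\]
Third moments are bounded, so $|\psi|\le e^{-(s^2+t^2)/C}$ on a fixed neighborhood of $0$. After scaling by $\sqrt N$, dominated convergence shows that this neighborhood contributes $(2\pi+o(1))/(N\sqrt{\det\Sigma})$ to the integral. By Parseval's identity and (H2), $\iint|\psi|^2\le C$. So by (H3) the rest of the integral is exponentially small in $N$. Now \eqref{eq:cycle} gives $\PP(\mathcal E)\ge\eps\lambda^{-2}/C$.

\emph{Step 2: concentration.}
Given $\xi^\circ$, the weight of the rest of the tree is independent of the root triple. By (H2),
\begin{equation}\label{eq:rootbound}
\PP(\mathcal E,\ \Delta^\circ\ge x)\le\sum_{j\ge0}\max_m\PP(\xi^\circ=j,\,W^\circ=m,\,\Delta^\circ\ge x)\le C\eps e^{-\eta x/2}.
\end{equation}
With $x=\lambda$, this also disposes of the case $N=0$.

In \eqref{eq:cycle} we have $\xi^\circ\le N$ on the event considered, and $\PP(W^\circ=m)\le C\eps e^{-\eta\eps m}$. The Cauchy--Schwarz inequality gives
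\begin{equation}\label{eq:CS}
\EE[\chi;\mathcal E_N]\le C\eps\,\gamma_N\,(\EE\chi^2)^{1/2},\qquad
\gamma_N^2:=\EE e^{-2\eta\eps|n-\bar W_N|}\le1.
\end{equation}
Suppose that $y=|N-N_0|>\lambda^{3/4}$. Then $\eps|n-N\EE W|\ge y/C$ and $N\le Cy^{4/3}$. Bernstein's inequality gives $\gamma_N\le C\exp(-y^{2/3}/C)$.

The factors $\eps$ in \eqref{eq:rootbound} and \eqref{eq:CS} cancel against that of Step 1. A union bound yields
\begin{equation}\label{eq:max}
\PP\big(\max_p\Delta_p\ge x\ \big|\ \mathcal E\big)\le C\lambda^4e^{-\eta x/4},
\end{equation}
which proves the last assertion of the theorem. Call $\bm T_n$ \emph{good} if:
\begin{itemize}
\item $|N-N_0|\le\lambda^{3/4}$;
\item $\max_p\Delta_p\le\lambda^{1/20}$;
\item for each $j\le\lambda^{1/20}$, the number of nonroot vertices with $j$ children is within $\lambda^{3/4}$ of $N\PP(\xi=j)$.
\end{itemize}
By \eqref{eq:CS}, \eqref{eq:max} and Hoeffding's inequality, for every $l\ge0$,
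\begin{equation}\label{eq:bad}
\EE\big[(1+N)^l;\ \bm T_n\text{ is not good}\big]\to0.
\end{equation}

\emph{Step 3: prescribed degrees.}
Label the root by $0$ and the other vertices uniformly by $1,\dots,N$, and forget the plane order. Condition on $N$ and on all the triples, assumed good. The tree is now uniform among the trees in which vertex $0$ has degree $\xi_0$ and each $i\ge1$ has degree $\xi_i+1$.

Delete the smallest $i\ge1$ with $\xi_i=0$, root the tree at its neighbor, and order children at random. We obtain a uniform labeled plane tree with prescribed outdegrees, namely $\xi_0-1$ and the remaining $\xi_i$. Goodness ensures the hypotheses of \cite{BM}. In particular the error on the second moment is $O(\lambda^{3/20-1/4})$. The proportion of leaves is bounded below, so \cite{AD} and \eqref{eq:bad} give the moment bounds on the diameter.

\emph{Step 4: the measure.}
By the cycle lemma, the depth-first order $p_1,\dots,p_N$ of this tree is a cyclic shift of a uniform order. In a uniform order, each partial sum of the weights has variance at most $\sum W_p^2\le n\max W_p=o(n^2)$. Partial sums are monotone, and a cyclic shift at most doubles their largest deviation from linearity. Hence
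\begin{equation}\label{eq:linear}
\max_{j\le N}\Big|\frac1n\sum_{i\le j}W_{p_i}-\frac jN\Big|\to0\quad\text{in probability.}
\end{equation}
If $H_i$ is the height of $p_i$, then $d(p_i,p_j)$ differs from $H_i+H_j-2\min_{[i,j]}H$ by at most $2$. By Skorokhod's theorem, we may assume that the convergence of \cite{BM} and \eqref{eq:linear} hold almost surely.

Pair the point of the CRT coded by $t\in(0,1)$ with $p_{\lceil Nt\rceil}$, and also with the vertex at which the cumulated weight first exceeds the fraction $t$ of the total. This correspondence has distortion tending to $0$. Taking $t$ uniform gives a coupling of the two measures that is supported on it. The deleted leaf has negligible mass, and $\Var(\xi)/N\sim c^2/n$. This proves the GHP convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABST} L. Addario-Berry, P. Beltran, B. Stufler and P. Th\'evenin. Scaling limits of multitype Bienaym\'e trees. arXiv:2507.23241, 2025.

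\bibitem{AD} L. Addario-Berry and S. Donderwinkel. Random trees have height $O(\sqrt n)$. \emph{Ann. Probab.} 52:2238--2280, 2024.

\bibitem{Aldous} D. Aldous. The continuum random tree III. \emph{Ann. Probab.} 21:248--289, 1993.

\bibitem{BBFGP} F. Bassino, M. Bouvel, V. F\'eray, L. Gerin and A. Pierrot. Scaling limit of graph classes through split decomposition. \emph{Australas. J. Combin.} 92(3):266--319, 2025. Numbering refers to arXiv:2207.12253.

\bibitem{BFKV} M. Bodirsky, \'E. Fusy, M. Kang and S. Vigerske. Boltzmann samplers, P\'olya theory, and cycle pointing. \emph{SIAM J. Comput.} 40:721--769, 2011.

\bibitem{BL} A. Brandst\"adt and V. B. Le. Structure and linear time recognition of 3-leaf powers. \emph{Inform. Process. Lett.} 98:133--138, 2006.

\bibitem{BM} N. Broutin and J.-F. Marckert. Asymptotics of trees with a prescribed degree sequence and applications. \emph{Random Structures Algorithms} 44:290--316, 2014.

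\bibitem{CS} J. Castellv\'i and B. Stufler. Limits of chordal graphs with bounded tree-width. arXiv:2310.20423, 2023.

\bibitem{CFL} C. Chauve, \'E. Fusy and J. Lumbroso. An exact enumeration of distance-hereditary graphs. \emph{Proceedings of ANALCO}, 2017. arXiv:1608.01464.

\bibitem{Cun} W. H. Cunningham. Decomposition of directed graphs. \emph{SIAM J. Algebraic Discrete Methods} 3:214--228, 1982.

\bibitem{FS} P. Flajolet and R. Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{GP} E. Gioan and C. Paul. Split decomposition and graph-labelled trees: characterizations and fully dynamic algorithms for totally decomposable graphs. \emph{Discrete Appl. Math.} 160:708--733, 2012.

\bibitem{Mie} G. Miermont. Tessellations of random maps of arbitrary genus. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42:725--781, 2009.

\bibitem{PS} K. Panagiotou and B. Stufler. Scaling limits of random P\'olya trees. \emph{Probab. Theory Related Fields} 170:801--820, 2018.

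\bibitem{PSW} K. Panagiotou, B. Stufler and K. Weller. Scaling limits of random graphs from subcritical classes. \emph{Ann. Probab.} 44:3291--3334, 2016.

\bibitem{RT} V. Ravelomanana and L. Thimonier. Asymptotic enumeration of cographs. \emph{Electron. Notes Discrete Math.} 7:58--61, 2001.

\bibitem{Stu} B. Stufler. Asymptotic properties of random unlabelled block-weighted graphs. \emph{Electron. J. Combin.} 28(4):P4.30, 2021.

\end{thebibliography}

\end{document}
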